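\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title[Torsion balls and entropy via wreath products]
{Large balls of torsion and small entropy via wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wreath product; balls of torsion; algebraic entropy}
\subjclass[2020]{Primary 20F50; Secondary 20F16, 20E22}
\begin{abstract}
Bartholdi and de Cornulier used the Grigorchuk group to produce
infinite solvable groups, generated by three involutions, in which a
ball of prescribed radius contains only torsion elements. We obtain
such groups directly, by labelling a few edges in a hexagonal tiling of
a torus. A second elementary construction gives 3-generated polycyclic
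groups of arbitrarily small positive entropy. Both proofs rest on the
pigeonhole principle.
\end{abstract}
\maketitle

A finitely generated torsion group is finite as soon as it is solvable
or linear. Is it enough to test the elements in a ball whose radius
depends only on the number of generators? Bartholdi and de Cornulier
showed that it is not~\cite[Proposition~1]{BC}. The purpose of this
note is to give a short, self-contained proof of their result.

\begin{prop}\label{prop:main}
Fix $n$ and any one of the three properties below. Some group $G$ with
that property is generated by three elements of order~2 in such a way
that all elements of the $n$-ball have finite order.

(i) $G$ is infinite and has a free abelian normal subgroup of finite
2-power index (so that $G$ is solvable, virtually abelian and linear).

(ii) $G$ is polycyclic and has no nilpotent subgroup of finite index.

(iii) $G$ is a non-polycyclic solvable group.
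\end{prop}

\begin{rem}~\begin{enumerate}
\item The proof in~\cite{BC} truncates a presentation of the first
Grigorchuk group. It needs the fact that this group is torsion, and a
refinement of the structure theory of the truncations due to Grigorchuk
and de la Harpe~\cite{GH}.

\item The shortest other route known to us is to adapt the proof by
Olshanskii and Osin~\cite{OO} of Lackenby's theorem on quotients of
large groups by high powers~\cite{La}, and then to pass to solvable
quotients as in~\cite{BC}; see~\cite{SP,BT,Os2} for related arguments.
That route uses the residual 2-finiteness of free groups, Schreier's
formula, a count of relators in a finite index subgroup and, for (ii)
and (iii), the Baumslag--Pride theorem~\cite{BP}. None of these, and no
group presentation, is used below.

\item Numerical bounds for (i) are given in~\cite[Corollary~10]{BC}.
Our construction gives asymptotically smaller ones; this is checked in
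the appendix, on which nothing else depends.
\end{enumerate}
\end{rem}

The second result of~\cite{BC} concerns growth. If $B_\ell$ is the
$\ell$-ball of $G$ for a finite symmetric generating set $S$, put
$h(G,S)=\lim\frac1\ell\log\#B_\ell$. The entropy $h(G)$ is the infimum
of these numbers over all such $S$. We also reprove the following
statement~\cite[Proposition~3]{BC}, without using a group of
intermediate growth.

\begin{prop}\label{prop:entropy}
Given $\varepsilon>0$, the inequalities $0<h(G)<\varepsilon$ hold for
some 3-generated group $G$ which is polycyclic and virtually
metabelian.
\end{prop}

The only result we quote is Osin's theorem~\cite[Theorem~1.1]{Os1}:
\emph{a finitely generated solvable group of entropy zero is virtually
nilpotent}. As in~\cite{BC}, it serves only for the inequality $h(G)>0$
in Proposition~\ref{prop:entropy}.

In both constructions, the generators of an auxiliary group $A$ are
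placed at well separated positions in a wreath product. This device
goes back to B.~H. and H.~Neumann~\cite{NN}, and was used on Schreier
graphs by Bartholdi and Erschler~\cite{BE2}. The edge labellings below
are voltage assignments in the sense of Gross~\cite{Gr}. Our main
observation is that the separation needed for torsion is already
available on a torus of side $m$: the relevant closed paths have length
$O(m)$, while the area is of order~$m^2$.

All actions are on the right. For a group $A$ and a permutation group
$Q$ of a finite set $X$, the wreath product $A\wr_XQ$ is the group of
permutations of $A\times X$ of the form
\[(g,x)\mapsto(gf(x),xq),\qquad f\in A^X,\ q\in Q.\]
It has $A^X$ as a normal subgroup, with quotient $Q$. Hence, if $Q$ is
solvable, each of the properties ``solvable'', ``polycyclic'' and
``virtually metabelian'' passes from $A$ to all subgroups of
$A\wr_XQ$. We write $A\wr Q$ when $Q$ acts on itself by multiplication.

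\begin{prop}\label{prop:torus}
Let $A$ be generated by elements $s_1,\dots,s_r$ of finite order. For
every $n$, there are a finite 2-group $Q$ and a subgroup $G$ of
$A\wr Q$, generated by three elements of order~2, such that the
$n$-ball of $G$ consists of torsion elements and $G\cap A^Q$ maps
onto~$A$.
\end{prop}

\begin{proof}
We may assume $n\ge3$. Let $m\ge3^nnr$ be a power of 2. Let $Q$ be the
group of all translations $v\mapsto v+u$ and half-turns $v\mapsto u-v$
of $(\Z/m\Z)^2$. It has order $2m^2$, satisfies the law $q^m=1$, and is
generated by the half-turns $a,b,c$ with $u=(0,0)$, $(1,0)$, $(0,1)$.
Its Cayley graph, a honeycomb on a torus, has $3m^2$ edges $\{q,qx\}$,
where $q\in Q$ and $x\in\{a,b,c\}$.

Call \emph{track} a path spelling $w^m$, for some word $w$ in $a,b,c$
of length at most $n$. Tracks are closed, and every edge lies on one. A
track through an edge $e$ can be restarted at a prescribed endpoint of
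$e$, by permuting $w$ cyclically. There are fewer than $3^{n+1}$ words
$w$, so at most $3^{n+1}nm\le3m^2/r$ edges share a track with $e$. We
can therefore choose successively distinct edges $e_1,\dots,e_r$ such
that
\begin{equation}\label{e:sep}
\text{no track contains two of the edges }e_1,\dots,e_r.
\end{equation}

Label $e_j$ by $s_j$ in one direction and by $s_j^{-1}$ in the other.
Call the remaining edges \emph{blank}, and label them by 1. Let
$\lambda(q,w)\in A$ be the product of the labels along the path which
starts at $q$ and spells $w$. Let $G\le A\wr Q$ be generated by the
three permutations
\[(g,q)\mapsto(g\lambda(q,x),qx),\qquad x\in\{a,b,c\}.\]
They are distinct and of order 2, since they lift $a,b,c$ and reversing
an edge inverts its label. A word $w$ acts by
$(g,q)\mapsto(g\lambda(q,w),qw)$. If $w$ has length at most $n$, then
$w^m$ acts as an element of $A^Q$, and by~\eqref{e:sep} each of its
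finitely many coordinates $\lambda(q,w^m)$ is a power of a single
$s_j$. So $w$ has finite order in~$G$.

Finally, write $e_j=\{q,qx\}$ and $\{x,y,z\}=\{a,b,c\}$. As $xyz$ is a
half-turn, the path from $q$ spelling $xyzxyz$ is closed. This hexagon
is part of a track, and it crosses $e_j$ only once because
$xyz\notin\{1,x\}$. Its five other edges are thus blank, and they
bypass $e_j$. It follows that any two vertices are joined by a blank
path. So for each $j$ we can go from the vertex 1 to $e_j$ along blank
edges, cross $e_j$, and return along blank edges, with total label
$s_j$. The word spelled by this loop gives an element of $G\cap A^Q$
whose coordinate at 1 is $s_j$. Projection to that coordinate therefore
maps $G\cap A^Q$ onto~$A$.
\end{proof}

\noindent In the polycyclic case we take for $A$ the following group.

\begin{lem}\label{lem:A}
There is a polycyclic, virtually metabelian group which is not
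virtually nilpotent, and is generated by an element $s$ of order 4 and
an element $t$ of order~2.
\end{lem}

\begin{proof}
Let $s,t$ be the affine maps of $\Z[i]^2$ given on row vectors by
\[s\colon v\mapsto iv\sigma,\qquad t\colon v\mapsto v\tau+(1,0),
\qquad\text{where }
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\
\tau=\begin{pmatrix}-1&0\\3&1\end{pmatrix}.\]
They have orders 4 and 2. They lie in
$\Z[i]^2\rtimes(\langle i\rangle\times\langle\sigma,\tau\rangle)$,
which is polycyclic and virtually metabelian since
$\langle\sigma,\tau\rangle$ is dihedral.

The element $u=(s^2t)^2$ is the translation by $(2,0)$, and the linear
part $M=i\sigma\tau$ of $st$ has eigenvalues $i(3\pm\sqrt5)/2$. A
finite index subgroup of $\langle s,t\rangle$ contains $u^d$ and
$(st)^d$ for some $d\ge1$. The $j$-fold commutator
$[u^d,(st)^d,\dots,(st)^d]$ is the translation by $(2d,0)(M^d-1)^j$,
which is never zero. So this subgroup is not nilpotent.
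\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We apply Proposition~\ref{prop:torus} to three groups $A$.

For (i), let $A$ be the infinite dihedral group
$D_\infty=\Z\rtimes\Z/2\Z$. Then $G$ is infinite. The subgroup $\Z^Q$
of $A\wr Q$ is free abelian, normal and of 2-power index, so the same
holds for $G\cap\Z^Q$ in $G$.

For (ii), let $A$ be the group of Lemma~\ref{lem:A}. Then $G$ is
polycyclic. It is not virtually nilpotent, since one of its subgroups
maps onto $A$.

For (iii), let $A$ be the lamplighter group
$\big(\bigoplus_{D_\infty}\Z/2\Z\big)\rtimes D_\infty$. It is solvable
and generated by three involutions, and it is not polycyclic because
the direct sum is not finitely generated. So $G$ is solvable and not
polycyclic.
\end{proof}

For the entropy, we replace the torus by the leaves of a finite rooted
tree. Following tokens through a marked point, as we do below, is a
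form of the inverted orbits of Bartholdi and Erschler~\cite{BE1}. Our
two marked points are analogous to the two ends of a finite Schreier
graph of the Grigorchuk group, which appear in the work of Sauer and
Schesler on small growth rates~\cite{SS}. Those papers rely on growth
estimates for the Grigorchuk group; here it suffices to look at the
least used generator.

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $A=\langle s,t\rangle$ be as in Lemma~\ref{lem:A}. Fix $k\ge2$ and
distinct odd primes $p_1,\dots,p_k$, and put $X=\prod_j\Z/p_j\Z$. Let
$o_0\in X$ be the origin and $o_1,\dots,o_k$ the unit vectors. Let
$\rho_j$ be the permutation of $X$ which adds 1 to $x_j$ if
$(x_1,\dots,x_{j-1})=(0,\dots,0,1)$, and fixes $x$ otherwise; for $j=1$
there is no condition. The group $Q=\langle\rho_1,\dots,\rho_k\rangle$
lies in the iterated wreath product of the cyclic groups $\Z/p_j\Z$, so
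it is solvable. Let $\hat s,\hat t\in A^X$ take the value $s$ at $o_0$,
respectively $t$ at $o_k$, and the value 1 elsewhere. Set
\[S=\{\rho_1^{\pm1},\dots,\rho_k^{\pm1},\hat s^{\pm1},\hat t\},
\qquad G=\langle S\rangle\le A\wr_XQ.\]

The group $G$ is polycyclic and virtually metabelian. The permutations
$\rho_2,\dots,\rho_k,\hat s$ of $A\times X$ have disjoint supports and
pairwise coprime orders, so they generate a cyclic group. Hence $G$ is
3-generated. If $q\in\langle\rho_1,\dots,\rho_{j-1}\rangle$ sends $o_0$
to $o_{j-1}$, then $q\rho_jq^{-1}$ sends $o_0$ to $o_j$, because $q$
involves only the first $j-1$ coordinates. By induction, $o_0$ and
$o_k$ are in the same $Q$-orbit. So $\hat s$ and a conjugate of
$\hat t$ generate a copy of $A$ in $G$, and Osin's theorem gives
$h(G)>0$.

Now let $w$ be a word in $S$ of length at most $\ell$, acting by
$(g,x)\mapsto(gf(x),xq)$. Put one token on each point of $X$ and apply
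the letters of $w$ in turn. A letter $\rho_j^{\pm1}$ permutes the
tokens; a letter $\hat s^{\pm1}$ hands $s^{\pm1}$ to the token at
$o_0$; the letter $\hat t$ hands $t$ to the token at $o_k$. Then $f(x)$
is the product of the elements received by the token that started
at~$x$.

Choose $j$ such that at most $\ell/k$ letters of $w$ are
$\rho_j^{\pm1}$, and consider
\[Y=\{x\in X:x_j=\dots=x_k=0\}.\]
This set is preserved by $\rho_1,\dots,\rho_{j-1}$ and fixed pointwise
by $\rho_{j+1},\dots,\rho_k$, while $\rho_j^{\pm1}$ moves only one of
its points, namely $o_{j-1}$. So, if $\nu_x$ is the number of times the
token started at $x$ leaves $Y$, then
\[\sum_{x\in X}\nu_x\le\ell/k.\]
Since $o_0\in Y$ and $o_k\notin Y$, a token must leave $Y$ between
receiving $s^{\pm1}$ and later receiving $t$. Thus $f(x)$ is a product
of $\nu_x+1$ elements of the 8-element set
$\langle t\rangle\langle s\rangle$.

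List these factors for all $x$, taken in a fixed order, inserting
trivial factors to bring their number to $\lfloor\ell/k\rfloor+\#X$,
and flag the last factor of each $f(x)$. This encodes $f$ by a string
of that length over 16 symbols. Therefore
\[\#B_\ell\le\#Q\cdot16^{\ell/k+\#X}.\]
Letting $\ell\to\infty$ gives $h(G)\le(\log16)/k$, which is less than
$\varepsilon$ for large $k$.
\end{proof}

\begin{rem}
Although $G$ is 3-generated, the set $S$ used to bound $h(G)$ grows
with $k$, as the definition of $h(G)$ allows. In~\cite{BC} the bound
comes from a generating set of fixed size.
\end{rem}

\appendix
\section*{Appendix}
We make case (i) of Proposition~\ref{prop:main} quantitative by
choosing the two edges $e_1,e_2$ explicitly. The notation is that of
the proof of Proposition~\ref{prop:torus}, with $n\ge3$, except that
$m$ is now the power of 2 with $10n^3<m\le20n^3$.

\begin{lem}\label{lem:explicit}
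Let $T\in Q$ be the translation by $p=(3n,8n^2)$. No track visits both
$1$ and $T$.
\end{lem}

\begin{proof}
Write $\|y\|=|y_1|+|y_2|$ for $y\in\Z^2$. A word of length $\ell$
represents a map $x\mapsto\pm x+y$ with $\|y\|\le\ell$. If a track
visits 1 and $T$, then $T=w^ju$ in $Q$, for some $j$ and some words
$w,u$ of length at most $n$. We deduce that
\[p\equiv kv+y\pmod m\]
for some $k\in\Z$ and $v,y\in\Z^2$ with $0<\|v\|\le n$ and
$\|y\|\le2n$. Indeed, this is clear if $w$ is a nontrivial translation.
Otherwise $w^2=1$, so $T\in\{u,wu\}$, and we take $k=0$ and $v=(1,0)$.

Put $z=p-y$. Then $m$ divides $v_1z_2-v_2z_1$. On the other hand,
$n\le z_1\le5n$ and $6n^2\le z_2\le10n^2$, so that $0<nz_1<z_2$. This
gives $0<|v_1z_2-v_2z_1|\le10n^3<m$, a contradiction.
\end{proof}

The edges $e_1=\{1,a\}$ and $e_2=\{T,Ta\}$ thus satisfy~\eqref{e:sep},
and the rest of the proof of Proposition~\ref{prop:torus} applies
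unchanged. Take $A=D_\infty$, generated by two involutions. Then the
order of every element in the $n$-ball of $G$ divides $2m\le40n^3$, and
the free abelian normal subgroup $G\cap\Z^Q$ has index at most
$2^{\#Q}\,\#Q\le2^{4m^2}\le2^{1600n^6}$. In the corresponding bounds
of~\cite[Corollary~10]{BC}, the exponents of $n$ are approximately
$3.30$ and $6.60$, in place of 3 and~6.

\end{document}
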